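# Electrodynamics of Donor Spins in Uncompensated n-type Silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature complex conductivity of strictly uncompensated donors is calculated in the random exchange model, with the dependence of exchange on electric field included. The model has neither charge carriers nor long-range Coulomb forces. For small donor density $n$ we nevertheless prove that $\sigma_1\propto An^3\omega^2\ln^6(1/\omega)+Bn^5\omega\ln^2(1/\omega)$, and we determine both constants. The linear term comes from four donors near a singlet-triplet crossing, coupled to a distant spin. In the linear regime $|\sigma_2|/\sigma_1$ exceeds the Coulomb glass value by a power of $1/n$. A linear to quadratic crossover is therefore compatible with a hard charge gap. The observed sharpness of the crossover is not explained.

---

Insulating Si:P is a standard material for studying electrons that are both localized and interacting. Its magnetism is usually described by one spin on every neutral donor [1,2]. Its low frequency conductivity is usually described by electrons moving from occupied to empty states at the Fermi level.

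For non-interacting electrons the second picture gives Mott's quadratic law [3]. Shklovskii and Efros [4] included the repulsion $U(r_\omega)$ within a resonant pair of size $r_\omega\sim\xi\ln(1/\omega)$ and obtained

$$\sigma_1\sim e^2g_0^2\,\xi r_\omega^4\,\omega\,[\hbar\omega+U(r_\omega)].\tag{1}$$

Here $\xi$ is the localization length and $g_0$ is the bare density of states at the Fermi level. The linear term is regarded as the signature of a Coulomb glass [5]. The corresponding ratio $|\sigma_2|/\sigma_1$ is only logarithmically large [6].

A linear to quadratic crossover was found in Si:B by Lee and Stutzmann [7], and in nominally uncompensated Si:P by Helgren, Armitage and Grüner [8]. It was sharper than Eq. (1), and the ratio $|\sigma_2|/\sigma_1$ in Si:P was at least thirty times the predicted one. Simulations [9] and a refined pair theory [10] have addressed these discrepancies, again through the hopping of charge. However, DC transport at such densities has been interpreted in terms of a hard Hubbard gap [11], for which $g_0=0$. Absorption below that gap was taken as evidence against it [12], and Hering et al. [13] left open how such a gap affects the AC conductivity.

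Spins in a Mott insulator are known to couple to electric fields [14], notably on triangles [14,15], and donor exchange can be tuned by a field [16]. Quadratic and higher power laws have been derived for the subgap conductivity of spin liquids [17]. It is also known that neutral donor clusters can have high-spin ground states [2,18].

In this Letter we show that donor spins alone produce both terms of Eq. (1), together with a large $|\sigma_2|/\sigma_1$. To our knowledge this mechanism for the linear law is new. The result is asymptotically exact for the infinite many-body model at low density. No pair approximation is assumed, and every neglected term is bounded.

We place donors at Poisson distributed points of density $n$ in a cube of volume $\mathcal V$. To second order in the hopping $t$, two donors with level difference $\Delta$ have exchange $4t^2U_H/(U_H^2-\Delta^2)$, where $U_H$ is the on-site repulsion. In a field $F$ along $x$, $\Delta=\epsilon_i-\epsilon_j+eFx_{ij}$, with $x_{ij}=x_i-x_j$. Expanding in $\Delta/U_H$ and dropping the small field-independent correction gives our model,

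$$H(F)=-\sum_{i<j}J_{ij}\left[1+2(\epsilon_i-\epsilon_j)x_{ij}F+x_{ij}^2F^2\right]\Pi_{ij},\qquad J_{ij}=\lambda_{ij}e^{-r_{ij}}.\tag{2}$$

Here $\Pi_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$ is the singlet projector. Lengths are in units of half the Bohr radius, energies in units of the exchange prefactor, level differences in units of $U_H$, and $\hbar=1$.

The $\epsilon_i$ have zero mean and variance $W^2>0$. The factors $\lambda_{ij}$ represent the modulation of exchange by valley interference [1]. They have a common Lipschitz probability density, supported in $[\lambda_-,\lambda_+]\subset(0,\infty)$, with mean $\bar\lambda$. All these variables are independent, and $\mathbb E$ denotes the disorder average. At $F=0$, Eq. (2) is the model of Bhatt and Lee [2] with random prefactors.

We write $\sigma=-i\omega\chi$, where $\chi$ is the averaged ground state susceptibility measured with a fixed relative resolution. That is, $\chi(\omega)$ is replaced by $\int\chi(\omega y)f(y)\,dy$. The function $f$ is any smooth probability density on $[\frac12,2]$ with mean one, however narrow.

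Our result is the following. Put $L=\ln(1/\omega)$. Let $\mathcal V\to\infty$, taking either upper or lower limits. Then let $n\to0$, with $nL^{13}\to0$ and $\omega\le n^\gamma$ for some fixed $\gamma>0$. In this limit

$$\sigma_1=[1+o(1)]\,W^2\left[A\,n^3\omega^2L^6+B\,n^5\omega L^2\right],\tag{3}$$

$$|\sigma_2|=[1+o(1)]\,32\pi\bar\lambda\,n^2\omega.\tag{4}$$

The constant $A=\pi^3[9/2+11\pi/(3\sqrt3)]$ does not depend on the distribution of $\lambda$. The constant $B$ is the four-spin integral in Eq. (18), and $0<B<\infty$. The allowed frequencies include the whole crossover and extend below every power of $n$.

To derive this, note that the dipole moment is $P=\sum_i\epsilon_iQ_i$, with $Q_i=2\sum_jx_{ij}J_{ij}\Pi_{ij}$. For an operator $O$, let $\mu_O$ be the measure that puts mass $|\langle m|O|0\rangle|^2$ at each excitation energy $E_m-E_0>0$. Since $H(0)$ does not contain the $\epsilon_i$, averaging over them removes all cross terms in the Kubo formula:

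$$\frac{\sigma_1}{\omega}=\frac{\pi W^2}{\mathcal V}\,\mathbb E\sum_iI_i,\qquad I_i=\frac1\omega\int f(E/\omega)\,d\mu_{Q_i}(E).\tag{5}$$

We call $\int_{E\le\nu}d\mu_O/E$ the weight of $O$ below $\nu$, and denote it by $m_b(\nu)$ when $O$ is the projector $\Pi_b$ of a bond $b$. The absorption $I_i$ is at most a constant times the weight of $Q_i$ below $2\omega$. Throughout, $c$ and $c'$ are positive constants independent of $n$, $\omega$ and $\mathcal V$. Three estimates, each valid in the full system, control the calculation.

The first is a sum rule, in the spirit of Wegner's averaging over one random parameter [19]. The ground state energy is concave in $J_b$, with slope $-\langle\Pi_b\rangle$. Hence $\langle\Pi_b\rangle$ is nondecreasing, and it lies in $[0,1]$. By second order perturbation theory its derivative is $2m_b(\infty)$, except at level crossings, where it may jump. We count half of each jump as weight at zero frequency. Then $\int m_b(\infty)\,dJ_b\le\frac12$. The density of $J_b$ is at most $ce^{r_b}$, so an average over $\lambda_b$ alone gives

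$$\mathbb E_{\lambda_b}\left[J_b^2\,m_b(\infty)\right]\le ce^{-r_b}.\tag{6}$$

By Minkowski's inequality, the mean total weight of $Q_i$ at fixed positions is at most $c(\sum_jr_{ij}e^{-r_{ij}/2})^2$.

The second concerns a set $\mathcal C$ of spins whose coupling to all the others has norm at most $\eta$. As a trial state take the ground state of $H_{\mathcal C}$ times the reduced state of the rest. This shows that $\langle H_{\mathcal C}\rangle$ exceeds its minimum by at most $2\eta$. Levels more than $g$ above the minimum therefore have total probability at most $2\eta/g$. For $O$ acting on $\mathcal C$, Duhamel's formula shows that $O(t)$ differs from its isolated evolution $O_{\mathcal C}(t)$ by at most $2\eta|t|\|O\|$. Thus

$$\left|\langle O(t)O\rangle-\mathrm{Tr}\,\rho\,O_{\mathcal C}(t)O\right|\le c\|O\|^2\left(\sqrt{\eta/g}+\eta|t|\right),\tag{7}$$

where $\rho$ is a state supported within $g$ of the lowest level of $H_{\mathcal C}$. All our operators are invariant under spin rotations. If those levels form a single multiplet, the trace is therefore the ground state correlation of the isolated set.

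The third states that a gapped set has little weight at low frequency. Put $g=\eta^{1/10}$ and $\nu=\eta^{1/5}$, and let $b$ lie in $\mathcal C$. Integrate over those $J_b\le\lambda_+$ for which $H_{\mathcal C}$ has a single ground multiplet and a gap of at least $g$. Then

$$\int m_b(\nu)\,dJ_b\le c\,\eta^{1/10}.\tag{8}$$

To see this, cover these values by $O(1/g)$ disjoint intervals on which the gap is at least $g/2$. On each interval $\int m_b(\infty)\,dJ_b$ is half the increase of $\langle\Pi_b\rangle$, which differs from its isolated value by $O(\sqrt{\eta/g})$. Next write $E/(E^2+\nu^2)=\int_0^\infty e^{-\nu t}\sin Et\,dt$. By Eq. (7), the integral of this function against $\mu_{\Pi_b}$ differs from its isolated value by $O(\sqrt{\eta/g}/\nu+\eta/\nu^2)$.

Subtracting leaves the positive kernel $\nu^2/[E(E^2+\nu^2)]$. It is at least $1/(2E)$ for $E\le\nu$, and at most $c\nu^2/g^3$ on the isolated spectrum. The left side of Eq. (8) is thus bounded by $c(\nu^2/g^3+\sqrt{\eta/g}/g+\sqrt{\eta/g}/\nu+\eta/\nu^2)$, as required.

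We now join donors closer than $R=pL$ into clusters, with $p$ a large constant. Summing over spanning trees shows that donor $i$ lies in a cluster of at least $N$ sites with probability $O((nR^3)^{N-1})$. The same bound holds with the factor $(\sum_jr_{ij}e^{-r_{ij}/2})^2$ inserted, because each point of the tree adds at most one to the sum and the other points add a quantity with bounded second moment. By Eq. (6), clusters of six or more sites contribute $O(n^6R^{15})=o(n^5L^2)$ to Eq. (5).

For a smaller cluster, let $\zeta$ be the sum of $re^{-r/2}$ over all bonds leaving it. Its mean and mean square are $O(e^{-R/2})$, so by Eq. (6) we may discard $\zeta>e^{-R/4}$ at a cost $O(\omega^{p/4})$. Otherwise Eq. (7) applies with $\eta=c\omega^{p/4}$ and $g=\omega^3$. A Fourier transform then replaces $I_i$ by the absorption of the isolated cluster, in a state within $\omega^3$ of its ground energy. The error is $O(R^2\omega^{p/8-5/2})$, which is below $n^6$ for large $p$. The probability that no further donor lies within $R$ of a given small cluster tends to one.

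Single donors and pairs do not absorb, since their dipole commutes with their Hamiltonian. The quadratic law comes from triangles. Label the sides $a=1,2,3$. On the two doublets $\Pi_a=(1+\boldsymbol\tau\cdot\mathbf u_a)/2$, where $\boldsymbol\tau$ are Pauli matrices and the $\mathbf u_a$ are coplanar unit vectors at $120^\circ$. The doublets are split by

$$\Gamma(J_1,J_2,J_3)=\Big[\tfrac12\sum_{a<b}(J_a-J_b)^2\Big]^{1/2},$$

and the quartet lies above both. Note that $\Gamma^2\ge\frac34(J_a-J_b)^2$.

Writing $P=\sum\kappa_aJ_a\Pi_a$, the matrix element between the doublets has magnitude $(\sqrt3/4\Gamma)|\sum_{\rm cyc}(\kappa_a-\kappa_b)J_aJ_b|$. The three differences $\kappa_a-\kappa_b$ sum to zero. Averaged over the $\epsilon_i$ and over orientations, each has mean square $\frac43W^2\sum r_a^2$, so each cross average is minus one half of this. Therefore

$$\mathbb E|P_{10}|^2=\frac{W^2}{4}\Big(\sum r_a^2\Big)\frac{\tilde\Gamma^2}{\Gamma^2},\qquad\tilde\Gamma=\Gamma(J_2J_3,J_3J_1,J_1J_2).\tag{9}$$

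Triangles occur with density $(n^3/6)\,8\pi^2r_1r_2r_3\,dr_1dr_2dr_3$, and $|dr_a|=dJ_a/J_a$ at fixed $\lambda_a$. Choose $J_3$ to be the weakest coupling, which gives a factor of three. Put $J_3=\omega^z$ and $J_{1,2}=J_3+\omega y_{1,2}$, with $y_{1,2}\ge0$. The contribution to $\sigma_1/\omega$ is

$$\pi^3W^2n^3\omega L\;\mathbb E\int dz\,d^2y\;r_1r_2r_3\Big(\sum r_a^2\Big)\frac{\tilde\Gamma^2}{J_1J_2\Gamma^2}\,f(\Gamma_y),\qquad\Gamma_y=\Gamma(y_1,y_2,0).\tag{10}$$

The fraction is at most 2. Indeed, for $J_1\ge J_2\ge J_3$ each of the three differences in $\tilde\Gamma$ is at most $J_2(J_1-J_3)$. Also $r_a\le2R$, and $z$ and $y$ range over bounded sets, so dominated convergence applies.

For $0<z<1$ all sides are $zL+O(1)$ and the fraction tends to 1. For $1<z<2$ the sides are $L$, $L$ and $zL$, up to $O(1)$, and the fraction tends to $y_1y_2/\Gamma_y^2$. The triangle inequality excludes $z>2$ in the limit. The $y$ integrals are done in polar coordinates for $y_1\mathbf u_1+y_2\mathbf u_2$, which fills a sector of $120^\circ$. They equal $4\pi/(3\sqrt3)$ and $2/3+4\pi/(9\sqrt3)$ respectively. This gives the first term of Eq. (3), with

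$$\frac{A}{\pi^3}=\frac{4\pi}{3\sqrt3}\int_0^13z^5dz+\Big(\frac23+\frac{4\pi}{9\sqrt3}\Big)\int_1^2z(2+z^2)\,dz=\frac92+\frac{11\pi}{3\sqrt3}.\tag{11}$$

For four donors define $M_1=J_{12}+J_{34}$, $M_2=J_{13}+J_{24}$ and $M_3=J_{14}+J_{23}$. Let $M$ be their sum, and now let $\Gamma=\Gamma(M_1,M_2,M_3)$. On the two singlets opposite bonds have the same projector $\Pi_a$, of the form used above, so the singlet energies are $-(M\pm\Gamma)/2$.

The triplets are represented by states with one reversed spin, with amplitudes $v_j$ that sum to zero. On these $H=-\mathcal L/2$, where $v\cdot\mathcal Lv=\sum_{i<j}J_{ij}(v_i-v_j)^2$. The three eigenvalues of $\mathcal L$ are nonnegative and sum to $2M$, so the second largest is at most $M$. The quintet has energy zero. If $S$ and $T$ are the lowest singlet and triplet, every other level therefore obeys

$$E\ge E_S+\Gamma/2.\tag{12}$$

Since $P$ conserves spin, four donors can absorb only if $\Gamma\le5\omega$. If $r$ is the shortest bond, this has probability at most $c\omega^2e^{2r}$. The bound is trivial when $e^{-r}=O(\omega)$. Otherwise two of the $M_a$ must lie within $O(\omega)$ of the one containing the shortest bond, and each then contains a coupling whose density is at most $ce^r$. As $\|Q_i\|\le cRe^{-r}$, four-donor clusters contribute $O(n^4R^{11}\omega)$ to Eq. (5). This is small compared with the triangles.

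The linear law arises because $S$ and $T$ can cross, and a fifth spin can mix them. Put $s=E_T-E_S$. Since $\sum_{i<j}\Pi_{ij}=3-\frac12\mathbf S_{\rm tot}^2$, adding one number to all six couplings increases $s$ by that number. It changes neither $\Gamma$ nor the eigenvectors. We use $s$ as the coordinate along this direction.

The mixing involves $\alpha_j=\langle T,1|S_j^z|T,1\rangle$ and $\beta_j=\langle T,0|S_j^z|S\rangle$, and we need a lower bound on $\beta$. Let $e_a$ be the unit vector with entries $+\frac12$ on one bond of $M_a$ and $-\frac12$ on the other, and expand the triplet as $v=\sum v_ae_a$. At $s=0$ its eigenvalue is $M+\Gamma$. Hence $(M+\Gamma)v_a^2\le e_a\cdot\mathcal Le_a=M-M_a\le M$.

By symmetry under double transpositions of the sites, $\sum_je_{aj}S_j^z$ maps $S$ to the triplet $e_a$. On a singlet this operator equals the $z$ spin of one bond, so the squared amplitude is $\frac23(1-\langle\Pi_a\rangle_S)$. The $\langle\Pi_a\rangle_S$ sum to $\frac32$, so at most one exceeds $\frac34$. At the crossing, therefore,

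$$\sum_j\beta_j^2=\frac23\sum_av_a^2\left(1-\langle\Pi_a\rangle_S\right)\ge\frac{\Gamma}{6(M+\Gamma)}.\tag{13}$$

We next show that five-donor clusters matter only near such a crossing. Suppose that bonds no longer than $\ell$, where $1\ll\ell\le L$, connect donor $i$ to at most two others. Then, at fixed positions,

$$\mathbb E\,[\text{weight of }Q_i\text{ below }2\omega]\le ce^{-c'\ell}.\tag{14}$$

To prove this, consider the component of $i$ at the four thresholds $\ell$, $\ell/40$, $\ell/40^2$ and $\ell/40^3$. It has only three possible sizes, so it is the same set $\mathcal C$ at two consecutive thresholds $\ell_1$ and $40\ell_1$. We may take $\eta=ce^{-40\ell_1}$, so that $g\propto e^{-4\ell_1}$. Bonds leaving $\mathcal C$ are handled by Eq. (6), and bonds inside it by Eq. (8) whenever the gap is at least $g$. A pair always has such a gap. In a triangle, $\Gamma<g$ forces the two couplings other than $J_b$ to agree within $2g$. This has probability at most $cge^{2\ell_1}$ and is independent of $\lambda_b$, so Eq. (6) completes the proof.

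Take $\ell=\ln^2L$. By Eq. (14) we need only consider donors in a core of four connected by bonds no longer than $\ell$. The error is $O(n^5R^{12}e^{-c'\ell})=o(n^5)$. If the fifth donor lies within $\sqrt L$ of the core, Eq. (6) bounds the contribution by $O(n^5\ell^9L^{3/2})=o(n^5L^2)$.

Otherwise the coupling of the core to everything else is at most $\eta_0=ce^{-\sqrt L}$. Put $g=\eta_0^{1/10}$ and $G=\eta_0^{1/100}$, and call a quantity negligible if it is $O(e^{-c\sqrt L})$. It stays negligible when multiplied by powers of $L$ or by $e^{c\ell}$. The latter bounds the joint density of the core couplings and its Lipschitz constant.

The region $\Gamma<G$ is negligible by Eq. (6), because the two sums $M_a$ not containing $J_b$ must then agree within $2G$. In the region $\Gamma\ge G$, $|s|>g$ the core has a gap of at least $g$ by Eq. (12), so this region is negligible by Eq. (8). There remains $\Gamma\ge G$, $|s|\le g$.

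Here $S$, $T$ and the fifth spin span two doublets and a quartet, separated from all other levels by at least $G/3$. Let $r$ be the distance from the fifth donor to the core, and now put $\eta=e^{-r}$. Up to a common constant, first order degenerate perturbation theory gives

$$H_{1/2}=\begin{pmatrix}0&h\\h&u\end{pmatrix},\qquad E_{3/2}=u+\tfrac32k,\tag{15}$$

where $h=\frac{\sqrt3}{2}\sum\beta_jJ_{5j}$, $k=\sum\alpha_jJ_{5j}$ and $u=s-k$. The remainder is $O(\eta^2/G)$, its $s$ derivative is $O(\eta^2/G^2)$, and the subspace rotates by $O(\eta/G)$.

The doublets are split by $E=(u^2+4h^2)^{1/2}$, and the lower one is the ground state when $u+E+3k>0$. The quartet does not absorb at this frequency. Up to a negligible term, the dipole matrix element between the doublets has magnitude $|Dh|/E$, where $D=\langle P\rangle_T-\langle P\rangle_S$. Even with the remainder included, absorption confines $s$ to an interval of length $O(\omega)$. This cancels the factor $1/\omega$ in Eq. (5).

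If $\eta\ge\omega^{3/4}$, absorption also requires $|h|\le\omega+c\eta^2/G$, a condition independent of $s$. Average over the $\lambda_{5j}$ with the largest $|\beta_j|$ and use Eq. (13). The probability is at most $ce^{3\ell}G^{-1/2}(\omega/\eta+\eta/G)$, which is negligible.

If $\eta<\omega^{3/4}$, the remainder is $O(\omega^{5/4})$ and may be dropped. The initial state is then uncertain only where $u+E+3k=O(\omega^{5/4})$. Since $\partial(u+E)/\partial u\ge2h^2/E^2$, that range contributes negligibly. Also $s=O(\omega^{3/4})$, so $D$ and the density of core couplings may be evaluated at $s=0$. The contribution to $\sigma_1/\omega$ becomes

$$\frac{\pi n^5}{24}\int d^9r\;\mathbb E\left[\delta(s)D^2Y\right],\qquad Y=\int d^3r_5\int\frac{du}{\omega}\,\frac{h^2}{E^2}\,f(E/\omega)\,\Theta(u+E+3k).\tag{16}$$

The first integral is over the relative positions in the core. The restrictions imposed above on $\ell$, $\Gamma$ and $r$ have no effect in the limit for any fixed core with $\Gamma>0$.

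The $u$ integral is at most $c\min(1,h^2/\omega^2)$ and vanishes for $|h|>\omega$. With $q=\max_j|\beta_j|e^{-r_{5j}}$, its average over the $\lambda_{5j}$ is thus at most $c\min(q^2/\omega^2,\omega/q)$. It follows that the average of $Y$ is at most $cL^2$ for every core, and that for a fixed core the integral is concentrated at $r_5=L+O(1)$.

There $J_{5j}=[1+o(1)]\lambda_{5j}e^{\hat{\mathbf r}_5\cdot\mathbf r_j}e^{-r_5}$. Hence $k/h$ becomes independent of $r_5$, and $|dr_5|=d|h|/|h|$. This is the distribution of the tunneling model of glasses [20], here derived from Eq. (2). Put $u=E\cos\theta$ and $2|h|=E\sin\theta$. The average of $Y/L^2$ then tends to the average of $2\pi w$ over $\hat{\mathbf r}_5$ and the $\lambda_{5j}$, where

$$w=\frac12\int_0^\pi\sin\theta\;\Theta\!\left(\cot\frac\theta2+\frac{3k}{2|h|}\right)d\theta=\frac{4h^2}{4h^2+9[\min(k,0)]^2}.\tag{17}$$

To pass to the limit in Eq. (16) we need $\int d^9r\,\mathbb E[\delta(s)D^2]<\infty$. Let $\Delta\Pi_b=\langle\Pi_b\rangle_T-\langle\Pi_b\rangle_S=-\partial s/\partial J_b$. Then $\int\delta(s)(\Delta\Pi_b)^2dJ_b$ is the sum of the jumps of $\langle\Pi_b\rangle$, which we counted as weight at zero frequency. For this weight the proof of Eq. (14) applies to four isolated spins, with any $\ell$ shorter than the longest edge of their minimal spanning tree. The integrand thus decays exponentially with the size of the core.

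Dominated convergence, with the average over the $\epsilon_i$ and over orientations, now gives the second term of Eq. (3), with

$$B=\frac{\pi^2}{9}\int d^9r\;\mathbb E\Big[\delta(s)\,w\sum_i\Big|\sum_{j\ne i}(\mathbf r_i-\mathbf r_j)J_{ij}\,\Delta\Pi_{ij}\Big|^2\Big].\tag{18}$$

This constant is positive. Take all $\lambda_{ij}$ near one value at which their density is positive. Two widely separated equal pairs have $s\simeq J>0$. A large symmetric planar star has $M\simeq3J$, $\Gamma\simeq0$ and a largest eigenvalue of $\mathcal L$ near $4J$, so $s\simeq-J/2<0$. The set $\Gamma=0$ has codimension two, so a path between these configurations can avoid it. Hence there is a crossing with $\Gamma>0$.

Because $s$ can be shifted through the $\lambda_{ij}$, this crossing persists for nearby non-coplanar positions. For those, the sum in Eq. (18) vanishes only if every $\Delta\Pi_{ij}=0$, which is impossible since $\sum_{i<j}\Delta\Pi_{ij}=-1$. Finally, $w>0$ almost surely by Eq. (13). This completes the proof of Eq. (3).

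We turn to the imaginary part. The $F^2$ term in Eq. (2) contributes $(2/\mathcal V)\,\mathbb E\sum_{i<j}x_{ij}^2J_{ij}\langle\Pi_{ij}\rangle$ to $\mathrm{Re}\,\chi$. For a pair at fixed separation, the trial state argument gives $\langle\Pi_{ij}\rangle\to1$ in probability as $n\to0$. By dominated convergence this contribution is asymptotic to

$$n^2\bar\lambda\int d^3r\,\frac{r^2}{3}\,e^{-r}=32\pi\bar\lambda n^2.$$

The rest of $\mathrm{Re}\,\chi$ is the Kramers-Kronig partner of the absorption. Its kernel, the principal value of $\int f(y)E(E^2-\omega^2y^2)^{-1}dy$, is bounded by $c/E$. By Eq. (6), clusters of three or more donors add only $O(n^3R^6)=o(n^2)$. Smaller clusters have no dynamical response when isolated, and by Eq. (7) they add $o(n^2)$. This proves Eq. (4).

In the linear regime the ratio of the two components is therefore

$$\frac{|\sigma_2|}{\sigma_1}\simeq\frac{32\pi\bar\lambda}{BW^2n^3L^2},\tag{19}$$

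in place of the value of order $L$ for resonant electron pairs [6]. The reason is that every close pair polarizes, while absorption needs five donors. The polarizability of single donors, omitted from Eq. (2), would raise the ratio further.

The crossover scale follows on writing Eq. (3) in the form of Eq. (1):

$$\sigma_1\simeq AW^2n^3L^6\,\omega\,(\omega+\omega_c),\qquad\omega_c=\frac BA\,\frac{n^2}{L^4}.\tag{20}$$

It is set by exchange, not by $U(r_\omega)$ or the Coulomb gap. In Mott's argument two energies must be tuned to within $\omega$. Here only $s$ must be, since the distant spin is degenerate without any tuning.

The two mechanisms can be separated by a Zeeman energy $Z$, which does not enter Eq. (1). In Eq. (15) it changes the condition for an absorbing ground state to $u+E+3k>2Z$. For $k=0$ this replaces $w$ by $\max(0,1-Z/E)$, and for every core $w$ vanishes once $Z/\omega$ is large enough. The five-donor absorption is thus switched off well below the spin resonance frequency.

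The result has limits. The model omits phonons, hyperfine coupling, dipoles of third order in $t$, and long-range forces between cluster dipoles. The measured samples [8,13] are far from the dilute limit, and we do not claim that spins dominate their absorption. In particular, the crossover in Eq. (20) is additive like that in Eq. (1), and $\omega_c$ rises with $n$. The observed crossover is sharp and falls as the metal-insulator transition is approached.

In summary, we have obtained the exact low density conductivity of a model of neutral donors with no charge excitations. It is quadratic in frequency above an exchange scale and linear below it, up to logarithms, and its imaginary part is parametrically larger than Coulomb glass theory predicts. Neither these power laws nor absorption below the Hubbard gap establishes the presence of charge states at the Fermi level. Their dependence on magnetic field can test whether spins are responsible.

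---

[1] K. Andres, R. N. Bhatt, P. Goalwin, T. M. Rice and R. E. Walstedt, Phys. Rev. B **24**, 244 (1981).

[2] R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. **48**, 344 (1982).

[3] N. F. Mott, Philos. Mag. **22**, 7 (1970).

[4] B. I. Shklovskii and A. L. Efros, Sov. Phys. JETP **54**, 218 (1981).

[5] B. I. Shklovskii, arXiv:2403.19793, Sec. VI A.

[6] A. L. Efros, Sov. Phys. JETP **62**, 1057 (1985).

[7] M. Lee and M. L. Stutzmann, Phys. Rev. Lett. **87**, 056402 (2001).

[8] E. Helgren, N. P. Armitage and G. Grüner, Phys. Rev. Lett. **89**, 246601 (2002).

[9] S. A. Basylko, V. A. Onischouk and A. Rosengren, Phys. Rev. B **70**, 024201 (2004).

[10] M. A. Ormont and I. P. Zvyagin, Fiz. Tverd. Tela **60**, 880 (2018).

[11] M. Hornung, M. Iqbal, S. Waffenschmidt and H. v. Löhneysen, Phys. Status Solidi B **218**, 75 (2000).

[12] E. Helgren, N. P. Armitage and G. Grüner, Phys. Rev. B **69**, 014201 (2004).

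[13] M. Hering, M. Scheffler, M. Dressel and H. v. Löhneysen, Phys. Rev. B **75**, 205203 (2007).

[14] L. N. Bulaevskii, C. D. Batista, M. V. Mostovoy and D. I. Khomskii, Phys. Rev. B **78**, 024402 (2008).

[15] M. Trif, F. Troiani, D. Stepanenko and D. Loss, Phys. Rev. Lett. **101**, 217201 (2008).

[16] B. E. Kane, Nature **393**, 133 (1998).

[17] T.-K. Ng and P. A. Lee, Phys. Rev. Lett. **99**, 156402 (2007); A. C. Potter, T. Senthil and P. A. Lee, Phys. Rev. B **87**, 245106 (2013).

[18] R. Samajdar, H. Zhou and R. N. Bhatt, arXiv:2510.03575. For the four-spin problem see also I. V. Ponomarev, V. V. Flambaum and A. L. Efros, arXiv:cond-mat/9904057.

[19] F. Wegner, Z. Phys. B **44**, 9 (1981).

[20] P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).
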